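\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}

\title{\textbf{Edge reconstruction with missing cards}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The edge deck of a graph is the multiset of its unlabelled edge-deleted subgraphs, which are called cards. M\"uller proved in 1977 that a graph with $n$ vertices and $m>n\log_2 n$ edges is determined by its full edge deck. We extend this to incomplete decks: for every $k$, a graph with $m\geq 3(k+2)n\log n$ edges is determined by any $m-k$ of its cards. We also show that no fixed positive fraction of the cards can always be spared, even when $m$ is about $n^2/4$.
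\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple and have at least two vertices. Logarithms are natural unless a base is shown.

For an edge $e$ of a graph $G$, the \textit{card} $G-e$ is the graph on $V(G)$ containing every edge of $G$ other than $e$. The \textit{edge deck} of $G$ lists these cards up to isomorphism and with multiplicity. A single card reveals the number $n$ of vertices and the number $m$ of edges. In 1964, Harary \cite{H64} conjectured that the whole deck reveals the graph.

\begin{conjecture}
Every graph with at least four edges is determined up to isomorphism by its edge deck.
\end{conjecture}

\noindent
The conjecture is open, but it is known for graphs with many edges. Lov\'asz \cite{L72} proved it for $m>\frac12\binom n2$, and M\"uller \cite{M77} proved it whenever $2^{m-1}>n!$, which covers all $m>n\log_2n$. Both results follow from a lemma of Nash-Williams \cite{N78}. Caunter and Nash-Williams (see \cite{B91}) used this lemma for graphs whose average degree is large compared with the logarithm of their maximum degree, and Pyber \cite{P90} used it for large Hamiltonian graphs. Alon, Caro, Krasikov and Roditty \cite{ACKR89} extended the method to arbitrary permutation groups.

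Once a class of graphs is known to be reconstructible, one can ask how many cards may be lost before reconstruction fails; see \cite{AFLM10} and \cite[Section 3.2]{DJKLV26}. For decks of vertex-deleted subgraphs, there are general results about individual parameters. The degree sequence survives the loss of one card \cite{M92}, and for large $n$ the number of edges survives the loss of $\frac1{20}\sqrt n$ cards \cite{GGS21}. In the opposite direction, Ivanov \cite{I26} recently found non-isomorphic graphs sharing all but an arbitrarily small fraction of their vertex-deleted subgraphs.

Here we ask whether M\"uller's theorem holds for incomplete edge decks. Its proof feeds exact subgraph counts into an alternating sum with exponentially many terms, and those counts are obtained by summing over every card. We know of no earlier version of the theorem that allows even one card to be missing.

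Say that $G$ is \textit{reconstructible from any $m-k$ cards} if every graph whose edge deck shares at least $m-k$ cards with that of $G$, counted with multiplicity, is isomorphic to $G$. Our main result gives a positive answer for every $k$.

\begin{restatable}{theorem}{maintheorem}
\label{thm:main}
Let $k\geq0$ be an integer. Every graph with $n$ vertices and $m\geq3(k+2)n\log n$ edges is reconstructible from any $m-k$ cards.
\end{restatable}

\noindent
Thus any fixed number of missing cards costs only a constant factor in M\"uller's bound. The number $k$ may also grow with $n$: a graph of positive edge density can lose $\Omega(n/\log n)$ cards. The same proof applies to digraphs and hypergraphs.

In the settings studied by Caunter and Nash-Williams and by Pyber, we obtain conditions on the average degree that do not involve $n$.

\begin{restatable}{theorem}{sparsetheorem}
\label{thm:sparse}
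Let $k\geq0$ be an integer and let $G$ be a connected graph with $m$ edges, average degree $d$ and maximum degree $\Delta$. Then $G$ is reconstructible from any $m-k$ cards if
\begin{enumerate}
\item[(i)] $d\geq8(k+2)\log(2\Delta)$, or
\item[(ii)] $G$ has a Hamilton path and $d\geq8(k+2)\log(2d)$.
\end{enumerate}
\end{restatable}

Groenland, Guggiari and Scott \cite{GGS21} observed that a result about missing cards also handles cards that have been replaced by false ones. Their argument gives the following.

\begin{corollary}
Let $G$ have $n$ vertices and $m\geq6(k+1)n\log n$ edges. Suppose that at most $k$ of its cards are replaced by arbitrary graphs with $n$ vertices and $m-1$ edges, and that we are not told which. Then the resulting deck determines $G$.
\end{corollary}
\begin{proof}
Two graphs that could both have produced the deck share at least $m-2k$ cards. Now use Theorem \ref{thm:main} with $2k$ in place of $k$.
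\end{proof}

Section \ref{sec:main} contains the proofs of Theorems \ref{thm:main} and \ref{thm:sparse}. In Section \ref{sec:conclusion} we construct dense graphs with $(1-o(1))m$ common cards and discuss what remains open.

\section{Edge reconstruction from $m-k$ cards}
\label{sec:main}
Both theorems follow from one inequality for permutation groups. Section \ref{subsec:notation} sets up this framework and Section \ref{subsec:overview} describes the argument. We prove four lemmas in Section \ref{subsec:prelim} and combine them in Section \ref{subsec:proof}.

\subsection{Notation and definitions}
\label{subsec:notation}
Let a finite group $\Gamma$ act on a finite set $\Omega$. Two subsets of $\Omega$ are \textit{equivalent} if an element of $\Gamma$ maps one onto the other, and $\Gamma_S$ denotes the setwise stabiliser of $S$. For graphs, $\Omega$ is the set of pairs from $[n]=\{1,\dots,n\}$ and $\Gamma$ is the symmetric group on $[n]$. We identify a graph with its edge set, so that equivalence is isomorphism.

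Fix two inequivalent sets $A,B\subseteq\Omega$ of size $m$, with orbits $\cA$ and $\cB$. The \textit{cards} of $A$ are the sets $A-x=A\setminus\{x\}$ for $x\in A$, taken up to equivalence. For $C\subseteq\Omega$ of size $m-1$, let
\[
\mu_A(C)=|\{x\in A:A-x\text{ is equivalent to }C\}|
\]
be the multiplicity of $C$ in the deck of $A$, and let
\[
N_A(C)=|\{S\in\cA:C\subseteq S\}|
\]
be the number of ways to complete $C$ to a copy of $A$. Define $\mu_B$ and $N_B$ in the same way. The number of \textit{common cards} of $A$ and $B$ is $\sum_C\min\{\mu_A(C),\mu_B(C)\}$, where $C$ runs over one representative of each equivalence class.

Writing $y_+=\max\{y,0\}$, we measure the difference between the decks by
\[
\delta(A,B)=\sum_{x\in A}\left(1-\frac{\mu_B(A-x)}{\mu_A(A-x)}\right)_+^2 .
\]
The denominators are positive, and the sum is unchanged if $A$ is replaced by another member of $\cA$.

\subsection{Proof overview}
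\label{subsec:overview}
Give each copy of $A$ the weight $|\Gamma_A|$ and each copy of $B$ the weight $-|\Gamma_B|$. For an $(m-1)$-set $C$, let $g(C)$ be the total weight of the copies containing $C$. Lemma \ref{lem:count} shows that $g(C)=0$ whenever $C$ has the same multiplicity in both decks. If few cards are missing, then $g$ vanishes on most cards of each copy. We will compare upper and lower bounds on a sum of squares of $g$.

Two difficulties arise. A card may have very many completions, so the few non-zero values of $g$ may be large. Also, the standard lower bound (Lemma \ref{lem:squares}) is only useful for sets that occupy more than half of the ground set, which is the source of the constant $\frac12$ in Lov\'asz's theorem.

Lemma \ref{lem:restrict} removes both difficulties. It finds a set $U$ and a disjoint set $F$ of size about $m/3$ such that every copy containing $U$ is obtained from $U\cup F$ by deleting exactly $s$ elements of $F$, where $s$ is at most logarithmic in the number of copies. Among the copies containing $U$, a card has at most $s+1$ completions, and the ground set is effectively $F$. None of the completions of a card containing $U$ is lost by this restriction, so the cancellation in $g$ remains exact. With $k$ missing cards, the two bounds then give $|F|-2s\leq k(s+1)$.

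\subsection{Preliminary results}
\label{subsec:prelim}
The hypothesis on common cards enters only through the following estimate.

\begin{lemma}
\label{lem:delta}
If $A$ and $B$ have at least $m-k$ common cards, then $\delta(A,B)\leq k$ and $\delta(B,A)\leq k$.
\end{lemma}
\begin{proof}
Each term being squared in $\delta(A,B)$ lies in $[0,1]$, so dropping the squares does not decrease the sum. Grouping equivalent cards and summing over class representatives $C$, we get
\[
\delta(A,B)\leq\sum_C\bigl(\mu_A(C)-\mu_B(C)\bigr)_+=m-\sum_C\min\{\mu_A(C),\mu_B(C)\}\leq k.
\]
The other inequality is symmetric.
\end{proof}

\noindent
A standard double count relates multiplicities to completions.

\begin{lemma}
\label{lem:count}
For every $C\subseteq\Omega$ of size $m-1$,
\[
|\Gamma_A|N_A(C)=|\Gamma_C|\mu_A(C)\qquad\text{and}\qquad|\Gamma_B|N_B(C)=|\Gamma_C|\mu_B(C).
\]
\end{lemma}
\begin{proof}
Count the $\gamma\in\Gamma$ with $\gamma C\subseteq A$. There are $\mu_A(C)$ possibilities for the set $\gamma C$, and each arises from $|\Gamma_C|$ group elements. There are $N_A(C)$ possibilities for the set $\gamma^{-1}A$, and each arises from $|\Gamma_A|$ group elements. The same count applies to $B$.
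\end{proof}

\noindent
The next lemma is the well-known commutation relation for the up and down operators of the Boolean lattice, written as an inequality. These operators underlie the linear algebraic approach to Lov\'asz's theorem; see Stanley \cite{S84}.

\begin{lemma}
\label{lem:squares}
Let $F$ be a finite set, let $0\leq s\leq|F|$, and let $h$ be a real function on the $s$-subsets of $F$. Then
\[
\sum_{R\in\binom F{s+1}}\Biggl(\sum_{T\in\binom Rs}h(T)\Biggr)^2\geq(|F|-2s)\sum_{T\in\binom Fs}h(T)^2.
\]
\end{lemma}
\begin{proof}
Let $L$ be the left-hand side and put
\[
L'=\sum_{Q\in\binom F{s-1}}\Biggl(\sum_{T\in\binom Fs,\ T\supseteq Q}h(T)\Biggr)^2,
\]
with $L'=0$ if $s=0$. For distinct $T$ and $T'$, the coefficient of $h(T)h(T')$ in both $L$ and $L'$ is $2$ if $|T\setminus T'|=1$, and $0$ otherwise. The coefficient of $h(T)^2$ is $|F|-s$ in $L$ and $s$ in $L'$. Hence $L-L'=(|F|-2s)\sum_Th(T)^2$, and $L'\geq0$.
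\end{proof}

\noindent
We now construct the restriction described in the overview. The set $W$ will be empty in the proof of Theorem \ref{thm:main}, and a spanning tree in the proof of Theorem \ref{thm:sparse}.

\begin{lemma}
\label{lem:restrict}
Let $\cS$ be a non-empty family of $m$-subsets of $\Omega$, all containing a set $W$. Then there are disjoint sets $U,F\subseteq\Omega$ and an integer $s$ such that
\begin{enumerate}
\item[(a)] $W\subseteq U$, $|F|=\lfloor(m-|W|)/3\rfloor$ and $0\leq s\leq\log_3|\cS|$;
\item[(b)] some member of $\cS$ contains $U$;
\item[(c)] $|U\cup F|=m+s$, and every member of $\cS$ that contains $U$ is a subset of $U\cup F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $S_0\in\cS$ and choose $F$ uniformly at random among the subsets of $S_0\setminus W$ of size $\lfloor(m-|W|)/3\rfloor$. A given $j$-subset of $S_0\setminus W$ lies in $F$ with probability at most $3^{-j}$. So if $S\in\cS$ and $|S_0\setminus S|>\log_3|\cS|$, then the probability that $S_0\setminus S\subseteq F$ is less than $1/|\cS|$. By the union bound, we can fix $F$ so that
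\begin{equation}
\label{eq:close}
|S_0\setminus S|\leq\log_3|\cS|\quad\text{for every $S\in\cS$ containing $S_0\setminus F$.}
\end{equation}

At least one member of $\cS$ contains $S_0\setminus F$, namely $S_0$. Among all such members, choose $S_1$ with $|S_1\setminus S_0|$ as large as possible, and set
\[
s=|S_1\setminus S_0|,\qquad U=(S_0\setminus F)\cup(S_1\setminus S_0).
\]
Then $U$ contains $W$ and is disjoint from $F$. Since $|S_0|=|S_1|$, we have $s=|S_0\setminus S_1|$, so \eqref{eq:close} gives (a). Part (b) holds because $U\subseteq S_1$.

For (c), note that $U\cup F=S_0\cup S_1$ has size $m+s$. If $S\in\cS$ contains $U$, then $S$ contains $S_0\setminus F$ and $S\setminus S_0\supseteq S_1\setminus S_0$. The choice of $S_1$ forces $S\setminus S_0=S_1\setminus S_0$, and so $S\subseteq S_0\cup S_1$.
\end{proof}

\subsection{Proof of main result}
\label{subsec:proof}
The following inequality contains both theorems from the introduction.

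\begin{theorem}
\label{thm:group}
Let $A,B\subseteq\Omega$ be inequivalent sets of size $m$, and let $k$ be a real number with $\delta(A,B)\leq k$ and $\delta(B,A)\leq k$. Let $W\subseteq A$, and let $\cS$ be the family of members of $\cA\cup\cB$ that contain $W$. Then
\[
m-|W|<3(k+2)\log(3|\cS|).
\]
\end{theorem}
\begin{proof}
The family $\cS$ contains $A$, so Lemma \ref{lem:restrict} provides $U$, $F$ and $s$. Define
\begin{align*}
\cT&=\{S\in\cA\cup\cB:U\subseteq S\},\\
\cC&=\{C:U\subseteq C\subseteq U\cup F,\ |C|=m-1\}.
\end{align*}
As $W\subseteq U$, we have $\cT\subseteq\cS$. By parts (b) and (c) of the lemma, $\cT$ is non-empty and all its members are subsets of $U\cup F$.

The orbits $\cA$ and $\cB$ are disjoint. For an $m$-set $S$, let $f(S)=|\Gamma_A|$ if $S\in\cA$, let $f(S)=-|\Gamma_B|$ if $S\in\cB$, and let $f(S)=0$ otherwise. For $C\in\cC$, put
\[
g(C)=|\Gamma_A|N_A(C)-|\Gamma_B|N_B(C).
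\]
Every member of $\cA\cup\cB$ that contains $C$ also contains $U$. It therefore belongs to $\cT$, and is obtained by adding to $C$ one of the $s+1$ elements of $F\setminus C$. Consequently,
\begin{equation}
\label{eq:local}
g(C)=\sum_{x\in F\setminus C}f(C\cup\{x\})\qquad\text{and}\qquad N_A(C)+N_B(C)\leq s+1.
\end{equation}

\begin{claim}
\label{cl:lower}
$\sum_{C\in\cC}g(C)^2\geq(|F|-2s)\sum_{S\in\cT}f(S)^2$.
\end{claim}
\begin{claimproof}
For $T\in\binom Fs$, let $h(T)=f(U\cup(F\setminus T))$. Then $\sum_Th(T)^2=\sum_{S\in\cT}f(S)^2$. The members of $\cC$ are the sets $C=U\cup(F\setminus R)$ with $R\in\binom F{s+1}$, and \eqref{eq:local} says that $g(C)=\sum_{T\in\binom Rs}h(T)$. The claim is now Lemma \ref{lem:squares}.
\end{claimproof}

\begin{claim}
\label{cl:upper}
$\sum_{C\in\cC}g(C)^2\leq k(s+1)\sum_{S\in\cT}f(S)^2$.
\end{claim}
\begin{claimproof}
Let $\cC^+=\{C\in\cC:g(C)>0\}$. By Lemma \ref{lem:count}, we have $g(C)=|\Gamma_C|(\mu_A(C)-\mu_B(C))$. So each $C\in\cC^+$ satisfies $\mu_A(C)>\mu_B(C)$ and
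\[
g(C)=|\Gamma_A|N_A(C)\left(1-\frac{\mu_B(C)}{\mu_A(C)}\right).
\]
Square this and use \eqref{eq:local} to bound one factor $N_A(C)$ by $s+1$. This gives
\[
\sum_{C\in\cC^+}g(C)^2\leq(s+1)|\Gamma_A|^2\sum_{C\in\cC^+}N_A(C)\left(1-\frac{\mu_B(C)}{\mu_A(C)}\right)^2.
\]
Here $N_A(C)$ is the number of pairs $(S,x)$ with $S\in\cT\cap\cA$, $x\in S$ and $S-x=C$. The last sum is therefore at most
\[
\sum_{S\in\cT\cap\cA}\ \sum_{x\in S}\left(1-\frac{\mu_B(S-x)}{\mu_A(S-x)}\right)_+^2=|\cT\cap\cA|\,\delta(A,B)\leq k|\cT\cap\cA|.
\]
Hence
\[
\sum_{C\in\cC^+}g(C)^2\leq k(s+1)\sum_{S\in\cT\cap\cA}f(S)^2.
\]
Exchanging the roles of $A$ and $B$ bounds the contribution of the sets with $g(C)<0$ by $k(s+1)\sum_{S\in\cT\cap\cB}f(S)^2$. The claim is the sum of these two bounds.
\end{claimproof}

\noindent
Since $\cT$ is non-empty, $\sum_{S\in\cT}f(S)^2>0$. Claims \ref{cl:lower} and \ref{cl:upper} thus give $|F|\leq k(s+1)+2s$. Using Lemma \ref{lem:restrict}(a), we conclude that
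\[
m-|W|\leq3|F|+2<3(k+2)(s+1)\leq3(k+2)\log_3(3|\cS|).
\]
As $\log3>1$, this proves the theorem.
\end{proof}

It remains to estimate $|\cS|$ for graphs.

\maintheorem*
\begin{proof}
The hypothesis implies that $n\geq4$ and $m>k$. Suppose that $G$ satisfies it and shares at least $m-k$ cards with a non-isomorphic graph $H$. Then $H$ also has $n$ vertices and $m$ edges, and we may take both vertex sets to be $[n]$. By Lemma \ref{lem:delta}, Theorem \ref{thm:group} applies with $A=E(G)$, $B=E(H)$ and $W=\emptyset$. Each orbit has at most $n!$ members, so $3|\cS|\leq6\cdot n!\leq n^n$. It follows that $m<3(k+2)n\log n$, a contradiction.
\end{proof}

\noindent
Taking $\Omega$ to consist of the ordered pairs from $[n]$, or of all subsets of $[n]$, gives the same theorem for digraphs and for hypergraphs on $n\geq4$ vertices.

\sparsetheorem*
\begin{proof}
Let $V(G)=[n]$. In case (i), let $D=\Delta$ and let $W$ be a spanning tree of $G$. In case (ii), let $D=d$ and let $W$ be a Hamilton path of $G$. Since $G$ is connected, $D\geq d\geq1$. The hypothesis then gives $D\geq d\geq16\log2>11$, so $n\geq12$. It also gives $m\geq d>k$.

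Suppose that a non-isomorphic graph $H$ on $[n]$ shares at least $m-k$ cards with $G$. Up to isomorphism, $H$ is a card of $G$ with one edge added. So $H$ has average degree $d$ and maximum degree at most $\Delta+1$.

Let $J$ be either $G$ or $H$. A copy of $J$ on $[n]$ is determined by an isomorphism from it to $J$. Hence the number of copies containing $W$ is at most the number of embeddings of $W$ in $J$. In case (i), embedding the tree one vertex at a time from a root shows that there are at most $n(\Delta+1)^{n-1}$ embeddings. In case (ii), an embedding is a directed Hamilton path of $J$. It is determined by its first vertex and the map sending each vertex to its successor, where we send the last vertex to its predecessor. This map chooses a neighbour of every vertex, so by the AM--GM inequality there are at most $n\prod_v\deg_J(v)\leq nd^n$ embeddings.

In both cases, the family $\cS$ of copies of $G$ or $H$ containing $W$ satisfies
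\[
3|\cS|\leq6n(D+1)^n\leq(2D)^n,
\]
because $2D/(D+1)\geq11/6$ and $6n\leq(11/6)^n$ for $n\geq12$. Lemma \ref{lem:delta} and Theorem \ref{thm:group} now give $dn/2-(n-1)<3(k+2)n\log(2D)$. Therefore
\[
d<2+6(k+2)\log(2D)\leq8(k+2)\log(2D),
\]
contrary to the hypothesis.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Theorem \ref{thm:main} allows roughly a $1/(3n\log n)$ fraction of the edge deck to be lost. This cannot be raised to a positive constant, even for very dense graphs. To show this we adapt the parity construction that Ivanov \cite{I26} introduced for vertex decks, recording his class sizes as numbers of deleted edges.

\begin{proposition}
\label{prop:example}
For infinitely many $n$, there are two non-isomorphic graphs with $n$ vertices and $m=(\frac14+o(1))n^2$ edges that have at least $\bigl(1-\frac{4\log\log n}{\log n}\bigr)m$ common cards.
\end{proposition}
\begin{proof}
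Let $r\geq3$ and $t=r\cdot r!$, so that $t\geq2r^2$. For $c\colon[r]\to\{0,\dots,r\}$, define a graph $G(c)$ as follows. Take disjoint sets $X_1,\dots,X_r$ of size $t$ and a further set $Y$ of size $rt$, and join all of $X=X_1\cup\dots\cup X_r$ to all of $Y$. For each even permutation $\pi$ of $[r]$, add a path $z_{\pi,0}z_{\pi,1}\dots z_{\pi,r}$ on new vertices, and join $z_{\pi,j}$ to all of $X_{\pi(j)}$ for $j\in[r]$. Finally, delete a matching between $X$ and $Y$ in which exactly $c(i)$ edges meet $X_i$ for each $i$. Call the endpoints of this matching \textit{marked}. The isomorphism type of $G(c)$ does not depend on which matching is used.

We claim that $G(c)\cong G(c')$ if and only if $c'=c\circ\sigma$ for some even permutation $\sigma$. Given such a $\sigma$, an isomorphism from $G(c')$ to $G(c)$ sends $X_i$ to $X_{\sigma(i)}$ and $z_{\pi,j}$ to $z_{\sigma\pi,j}$, and takes one deleted matching to the other. Conversely, the path vertices have degree at most $t+2$, the unmarked vertices of $Y$ have degree $rt$, and the unmarked vertices of $X$ have degree $rt+r!/2$. Marking lowers a degree by one. So degrees identify the path vertices, the ends $z_{\pi,0}$ (which have degree $1$), and the marked vertices of $X$. Since $z_{\pi,j}$ has $c(\pi(j))$ marked neighbours, the graph determines the set $\{c\circ\pi:\pi\text{ even}\}$. This proves the claim.

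Now let $c(i)=i-1$ and $\tau=(1\ 2)$, and put $G=G(c)$ and $H=G(c\circ\tau)$. These graphs are non-isomorphic because $c$ is injective. For $i\in[r-1]$, let $c_i$ be obtained from $c$ by increasing $c(i)$ by one. Deleting an edge with unmarked ends between $X_i$ and $Y$ in $G$ gives $G(c_i)$. Deleting such an edge between $X_{\tau(i)}$ and $Y$ in $H$ gives $G(c_i\circ\tau)$. These cards are isomorphic, since $c_i(i)=c_i(i+1)$ and so $c_i\circ\tau=c_i\circ(i\ \,i+1)\circ\tau$. For each $i$, both graphs have at least $(t-r)(rt-r^2)$ such edges. The number of common cards is therefore at least
\[
r(r-1)(t-r)^2\geq r^2t^2-rt^2-2r^3t\geq r^2t^2-2rt^2.
\]
Both graphs have $m=r^2t^2-\binom r2+\frac12t(t+1)$ edges, so $r^2t^2\leq m\leq(r^2+1)t^2$. Thus all but at most $(2r+1)t^2\leq3m/r$ cards are common. Finally, $n=2rt+(r+1)!/2$. As $r\to\infty$, we get $m=(\frac14+o(1))n^2$ and $r=(1+o(1))\log n/\log\log n$.
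\end{proof}

We have not determined the largest number of cards that can be lost. For graphs with about $n^2/4$ edges, losing a small constant times $n/\log n$ cards is always safe, while losing $O(n^2\log\log n/\log n)$ cards need not be.

\begin{problem}
Fix $\varepsilon>0$. Is every sufficiently large graph with $n$ vertices and $m\geq\varepsilon n^2$ edges reconstructible from any $m-\lfloor m^{1-\varepsilon}\rfloor$ cards?
\end{problem}

More errors can be tolerated if they are spread evenly over the deck. Let $m\geq12n\log n$ and $\eta=(6n\log n)^{-1/2}$. Suppose that $G$ and $H$ have $n$ vertices and $m$ edges, and that the multiplicity of each card in either deck is at least $1-\eta$ times its multiplicity in the other. Then both values of $\delta$ are at most $\eta^2m$. If $G\not\cong H$, then Theorem \ref{thm:group} gives $m<3(\eta^2m+2)n\log n\leq m$, which is absurd. So approximate multiplicities already suffice within a constant factor of M\"uller's bound. It would be interesting to know whether that constant can also be made independent of the number of missing cards.

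\begin{problem}
Is there a constant $K$ such that, for every $k$ and all $n$ sufficiently large in terms of $k$, every graph with $n$ vertices and $m\geq Kn\log n$ edges is reconstructible from any $m-k$ cards?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACKR89}
N. Alon, Y. Caro, I. Krasikov and Y. Roditty, Combinatorial reconstruction problems, \textit{J. Combin. Theory Ser. B} \textbf{47} (1989), 153--161.

\bibitem{AFLM10}
K. J. Asciak, M. A. Francalanza, J. Lauri and W. Myrvold, A survey of some open questions in reconstruction numbers, \textit{Ars Combin.} \textbf{97} (2010), 443--456.

\bibitem{B91}
J. A. Bondy, A graph reconstructor's manual, in \textit{Surveys in Combinatorics 1991}, London Math. Soc. Lecture Note Ser. 166, Cambridge University Press, 1991, 221--252.

\bibitem{DJKLV26}
E. Dufresne, G. Jeronimo, J. Kenkel, H. Lindo and N. Villamizar, Shuffling the deck: invariant theory and the graph reconstruction conjecture, arXiv:2604.16567 (2026).

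\bibitem{GGS21}
C. Groenland, H. Guggiari and A. Scott, Size reconstructibility of graphs, \textit{J. Graph Theory} \textbf{96} (2021), 326--337.

\bibitem{H64}
F. Harary, On the reconstruction of a graph from a collection of subgraphs, in \textit{Theory of Graphs and its Applications}, Czechoslovak Academy of Sciences, Prague, 1964, 47--52.

\bibitem{I26}
S. Ivanov, Nonisomorphic graphs can share an arbitrarily large fraction of their vertex-deleted cards, arXiv:2608.11930 (2026).

\bibitem{L72}
L. Lov\'asz, A note on the line reconstruction problem, \textit{J. Combin. Theory Ser. B} \textbf{13} (1972), 309--310.

\bibitem{M77}
V. M\"uller, The edge reconstruction hypothesis is true for graphs with more than $n\log_2n$ edges, \textit{J. Combin. Theory Ser. B} \textbf{22} (1977), 281--283.

\bibitem{M92}
W. Myrvold, The degree sequence is reconstructible from $n-1$ cards, \textit{Discrete Math.} \textbf{102} (1992), 187--196.

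\bibitem{N78}
C. St. J. A. Nash-Williams, The reconstruction problem, in \textit{Selected Topics in Graph Theory}, Academic Press, 1978, 205--236.

\bibitem{P90}
L. Pyber, The edge reconstruction of Hamiltonian graphs, \textit{J. Graph Theory} \textbf{14} (1990), 173--179.

\bibitem{S84}
R. P. Stanley, Quotients of Peck posets, \textit{Order} \textbf{1} (1984), 29--34.

\end{thebibliography}
\end{document}
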